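\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
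\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Df}{\mathrm{Df}}
\newcommand{\Mst}{\mathrm{M}_{\mathrm{st}}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Change of variables for wild Deligne-Mumford stacks]{A short proof of the change of variables formula for wild Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yasuda's change of variables formula for motivic integrals over Deligne-Mumford stacks in arbitrary characteristic, including its version for formal stacks over a power series ring. In suitable invariant coordinates, a small ball of twisted arcs is a translate of a lattice, and the formula compares the indices of two lattices. The proof needs no moduli stack of torsors, no Hom stack and no coarse moduli space. We also deduce the invariance of stringy motives and the wild McKay correspondence.
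\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Denef and Loeser \cite{DL99} proved the change of variables formula for motivic integrals over singular varieties, and Sebag \cite{Seb} proved it for formal schemes. Yasuda \cite{Y} extended it to Deligne-Mumford (DM) stacks with arbitrary stabilizers over a field $k$ of any characteristic. There, arcs are replaced by \emph{twisted arcs}, which are defined on Galois covers of the formal disk. The difficulty of the wild case is that these covers have infinite-dimensional moduli.

The proof in \cite{Y} builds a universal family of covers from the moduli stacks of \cite{TY1}. It then constructs an untwisting stack as a Hom stack over this family, flattens it, maps it to a formal coarse moduli space, and develops motivic integration for families of formal stacks. The purpose of this paper is to prove the formula without these constructions.

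\subsection{The change of variables formula}

Let $\cJ_\infty\cX$ be the space of twisted arcs of $\cX$, with motivic measure $\mu_\cX$ and shift function $\fs_\cX$. Let $\fj_f$ be the Jacobian order of a morphism $f$.

\begin{thm}[{\cite[Th.~1.1]{Y}}]\label{thm:intro}
Let $f\colon\cY\to\cX$ be a proper birational morphism between generically smooth DM stacks of finite type and pure dimension $d$ over $k$. Every measurable function $h$ on $\cJ_\infty\cX$ satisfies
\[
\int_{\cJ_\infty\cX}\LL^{h+\fs_\cX}\,d\mu_\cX=\int_{\cJ_\infty\cY}\LL^{h\circ f_\infty-\fj_f+\fs_\cY}\,d\mu_\cY .
\]
\end{thm}

We deduce this from Theorem \ref{thm:main}, which treats generically \'etale morphisms of formal stacks and contains the general versions \cite[Ths.~11.13 and 16.1]{Y}. We do not need the hypothesis of \cite[Assumption 11.2]{Y} that the stabilizers are generically trivial. Moreover the formula holds before one imposes the relation on quotients of affine spaces which is built into the Grothendieck ring of \cite{Y}.

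The invariance of stringy motives and the wild McKay correspondence \cite[Ths.~1.2 and 1.3]{Y} follow as Corollaries \ref{cor:stringy} and \ref{cor:McKay}.

\subsection{Linearization by coordinates}

The proof has three steps.

First, a twisted jet is described by finitely many coefficients of an Eisenstein polynomial and of a point of an atlas, up to a constructible equivalence relation. Such a quotient is again a constructible set. This is all that is needed to take its class in the Grothendieck ring.

Second, near almost every twisted arc $\gamma$ there are $d$ functions $x=(x_1,\dots,x_d)$ on the stack with independent differentials. We apply Newton's method to $x$ on the Galois cover, ignoring the group. The resulting bijection is automatically equivariant, so we may pass to fixed points. This identifies a small ball around $\gamma$ with a translate of $t^{n+1}\Lambda$, where $\Lambda$ is a lattice of index $\fj_x-\fs_\cX$. We never average over the group, so wild ramification causes no trouble.

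Third, we use $x$ on $\cX$ and $x\circ f$ on $\cY$. In these coordinates $f_\infty$ is locally the identity, and the two measures differ by the indices of the two lattices.

Sections \ref{sec:constr} to \ref{sec:integration} construct the measure and prove the formula without using any result of \cite{Y}. In Section \ref{sec:compare} we check that our measure and functions agree with those defined there. Section \ref{sec:field} treats stacks over $k$.

\subsection{Related works}

The statements, the notion of twisted arc, and the idea of measuring the shift by a module of invariants are due to Yasuda \cite{Y17,Y}; see also \cite{DL02,WY}. Our comparison of lattices is a motivic counterpart of the $p$-adic argument of \cite{Y17}. Truncated Eisenstein polynomials are used in \cite{Y24}, following Krasner and Serre, to prove motivic mass formulas. Working only up to constructible bijections is close in spirit to the P-moduli spaces of \cite{TY2}. Definable sets are applied to tame orbifolds in \cite{LW,FLW}, and a formula for Artin stacks in characteristic zero is proved in \cite{SU}.

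Several individual steps are borrowed. Lemma \ref{lem:dim} adapts \cite[Lem.~4.3]{DL99}. The form of Newton's method in Lemma \ref{lem:newton} is close to the precision lemma of \cite{CRV}. The configuration stacks in Proposition \ref{prop:charts} come from \cite[Ch.~6]{LMB}. The passage from cylinders to measurable sets follows \cite[Appendix]{DL02}.

\subsection{Terminology, notation and convention}

We fix an algebraically closed field $K$ of uncountable transcendence degree over $k$, and put $O=K[[t]]$ and $F=K((t))$. Let $\Ob$ be the valuation ring of a separable closure of $F$, with $\ord t=1$, and let $\Pi$ be the absolute Galois group of $F$. The valuation ring of a finite extension $L/F$ is $O_L$. Its residue field is $K$.

All stacks are separated. Formal stacks are DM and of finite type over $\Df=\Spf k[[t]]$, and their products, morphisms and differentials are taken over $\Df$. We write $\hA^M$ for formal affine space. An \emph{atlas} of $\cX$ is an \'etale surjection $U\to\cX$ from a formal affine scheme. Then $R=U\times_\cX U$ is finite over $U\times U$. We regard $U$ and $R$ as closed in formal affine spaces, and $\cO(U)$ denotes the coordinate ring.

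The \emph{rig-dimension} of a formal affine scheme $Z$ is $\dim\cO(Z)[1/t]$. If $Z$ is flat, this is also the dimension of its special fiber, as one sees by lifting a Noether normalization. We fix $d\in\NN$ and call $Z$ \emph{narrow} if its rig-dimension is less than $d$.

Numbers of statements in \cite{Y} refer to the arXiv text.

\section{Constructible sets and Grothendieck rings}\label{sec:constr}

In this section we recall the two classical theorems on which the construction rests.

A \emph{constructible set} is the set of $K$-points of a constructible subset of a $k$-variety. A map is \emph{constructible} if its graph is. The first theorem is elimination of imaginaries for algebraically closed fields.

\begin{thm}[\cite{Poi}]\label{thm:EI}
Given a constructible equivalence relation on a constructible set $S$, there is a constructible map $S\to K^M$ whose nonempty fibers are the equivalence classes.
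\end{thm}

The quotient is therefore a constructible set, unique up to constructible bijection. The second theorem is Greenberg's approximation theorem \cite{Gre}. For the version with restricted power series, see \cite{Seb} or \cite[Ch.~5]{CLNS}.

\begin{thm}\label{thm:Greenberg}
Let $Z\subset\hA^M$ be a closed formal subscheme over $O$. For each $n$ there is $m\ge n$ such that every point of $Z(O/t^{m+1})$ is congruent modulo $t^{n+1}$ to a point of $Z(O)$.
\end{thm}

\begin{defn}
A subset of $O^M$ is \emph{definable} if it is a finite union of coordinate projections of sets of the following form: the points of $O^{M'}$ which satisfy some equations given by restricted power series over $k[[t]]$, and whose reduction modulo some power of $t$ lies in a given constructible set.
\end{defn}

Definable sets are stable under products, projections, finite unions and finite intersections. By Theorem \ref{thm:Greenberg} and Chevalley's theorem, \emph{the reduction of a definable set modulo any power of $t$ is constructible}. The same holds with $K$ in place of $k$.

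Take the Grothendieck ring of $k$-varieties modulo universally bijective morphisms. Adjoin $\LL^{\pm1/r}$, where $\LL=\{\AA^1\}$ and $r$ is sufficiently divisible, and complete along the dimension filtration. We call the result $\hM$. A constructible set $S$ has a class $\{S\}\in\hM$. Constructible bijections preserve it, because their graphs project bijectively to both sides. The filtration defines a non-archimedean norm, and
\begin{equation}\label{eq:norm}
\nm{\{S\}\LL^a}=2^{\dim S+a},
\end{equation}
as the Poincar\'e polynomial shows \cite[Appendix]{Nic}.

The ring $\hM'$ of \cite[\S9]{Y} is defined with one more relation: $\{Y\}=\{X\}\LL^a$ if all geometric fibers of a morphism $Y\to X$ are universally homeomorphic to quotients of $\AA^a$ by finite groups. Everything below can be read in either ring, except that Corollary \ref{cor:McKay} needs $\hM'$.

\begin{lem}\label{lem:affine}
Let $E\subset S\times K^M$ be constructible. If all its fibers over $S$ are affine subspaces of dimension $a$, then there is a constructible bijection $E\to S\times K^a$.
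\end{lem}

\begin{proof}
Over each point of $S$, use the lexicographically first set of $a$ coordinates onto which the fiber projects bijectively.
\end{proof}

\section{Twisted arcs and jets}\label{sec:arcs}

In this section we make twisted jets into constructible sets and bound their dimensions. Until the end of Section \ref{sec:compare} we assume the following.

\begin{assumption}\label{assu}
The formal stacks $\cX$ and $\cY$ are flat of pure relative dimension $d$ over $\Df$, and $f\colon\cY\to\cX$ is a morphism. The $d$-th Fitting ideals of $\Omega_\cX$ and $\Omega_\cY$, and the $0$-th Fitting ideal of $\Omega_{\cY/\cX}$, define narrow subschemes of atlases.
\end{assumption}

For an atlas $U$, let $U_\sing$ be the union of the zero locus of the $d$-th Fitting ideal of $\Omega_U$ and the components of rig-dimension less than $d$. It is narrow.

\subsection{Twisted arcs as fixed points}

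A \emph{twisted disk} is a stack $[\Spf O_L/\Gal(L/F)]$ with $L/F$ finite Galois. A \emph{twisted arc} of $\cX$ is a representable morphism from a twisted disk to $\cX$. Let $\cJ_\infty\cX$ be the set of twisted arcs up to isomorphism, where isomorphisms of disks over $O$ are allowed.

Two twisted arcs are \emph{$n$-equivalent} if, for some identification of their disks, they are isomorphic modulo $t^{n+1}$. The class of $\gamma$ is the \emph{ball} $B_n(\gamma)$. We denote the quotient map by $\pi_n\colon\cJ_\infty\cX\to\cJ_n\cX$. Thus our $\cJ_n\cX$ contains only the jets which lift to arcs.

Fix an atlas $U$. For $u\in U(\Ob)$, let $\bar u\in U(K)$ be its reduction. Since $R\to U$ is \'etale, an arrow $a\in R(K)$ with source $\bar u$ lifts uniquely to an arrow in $R(\Ob)$ with source $u$. Call its target $a\cdot u$. This action of the groupoid $R(K)$ commutes with $\Pi$ and preserves congruences modulo powers of $t$.

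\begin{lem}\label{lem:pairs}
Twisted arcs are represented by the pairs $(u,\rho)$, where $u\in U(\Ob)$ and $\rho\colon\Pi\to\Aut(\bar u)$ is a continuous homomorphism with
\[
\rho(g)\cdot g(u)=u\qquad(g\in\Pi).
\]
The representatives of the same arc are the finitely many pairs $(a\cdot u,a\rho a^{-1})$. The ball $B_n(\gamma)$ around the arc $\gamma$ of $(u,\rho)$ consists of the arcs of the pairs $(u',\rho)$ with $u'\equiv u\bmod t^{n+1}$.
\end{lem}

\begin{proof}
The rings $O_L$ and $O_L/t^{n+1}$ are strictly henselian, so over them $\cX$ is the groupoid of points of $R\rightrightarrows U$. A morphism from the disk of $L$ is therefore a point $u\in U(O_L)$ with a cocycle of arrows $r_g\colon g(u)\to u$. An arrow is determined by its source and its reduction, so the cocycle amounts to the homomorphism $\rho(g)=\bar r_g$. Representability means that $L$ is the fixed field of $\ker\rho$. Isomorphisms, over $O_L$ or modulo $t^{n+1}$, are likewise determined by arrows $a\in R(K)$. Finally, the automorphism of the disk given by $g\in\Pi$ acts on $(u,\rho)$ as the arrow $\rho(g)^{-1}$ does, so it makes no new identification.
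\end{proof}

If $V$ is an atlas of $\cY$ on which $f$ lifts to $V\to U$, we put $f_\infty(v,\rho)=(f(v),f\circ\rho)$. This defines $f_\infty\colon\cJ_\infty\cY\to\cJ_\infty\cX$, which preserves $n$-equivalence. For a closed formal subscheme $Z\subset U$, let $\cJ(Z)$ be the set of arcs having a representative with $u\in Z(\Ob)$.

\begin{defn}\label{def:shift}
The \emph{tangent module} of $\gamma=(u,\rho)$ is $T_\gamma=\Hom(u^*\Omega_U,\Ob)$, with the semilinear action $w\mapsto\rho(g)\cdot g(w)$ of $\Pi$. Outside $\cJ(U_\sing)$ it is free of rank $d$, and $T_\gamma^\Pi$ is a free $O$-module of rank $d$ by Hilbert 90. We put
\begin{align*}
\fs_\cX(\gamma)&=-\ord\det\bigl(T_\gamma^\Pi\otimes_O\Ob\to T_\gamma\bigr),\\
\fj_f(\eta)&=\ord\det\bigl(df\colon T_\eta\to T_{f_\infty(\eta)}\bigr)\qquad(\eta\in\cJ_\infty\cY),
\end{align*}
whenever the tangent modules involved have rank $d$.
\end{defn}

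\subsection{Codes and cylinders}

For $b\in\NN$, let $\cJ^b=\cJ^b\cX$ be the set of twisted arcs whose field $L$ has discriminant of order at most $b$. Then $[L:F]\le b+1$. The set $\cJ^b$ is a union of $0$-balls, and $f_\infty(\cJ^b\cY)\subset\cJ^b\cX$.

A \emph{code} consists of a group $G$ of order $e\le b+1$, taken from a finite list of representatives, and the following data:
\begin{enumerate}
\item an Eisenstein polynomial $P\in O[s]$ of degree $e$ with discriminant of order at most $b$, for which we put $O_P=O[s]/(P)$;
\item roots $\sigma_g\in O_P$ of $P$ such that $g(s)=\sigma_g$ is a faithful action of $G$ on $O_P$;
\item a point $u\in U(O_P)$ and arrows $r_g\in R(O_P)$ from $g(u)$ to $u$ such that $g\mapsto\bar r_g$ is an injective homomorphism.
\end{enumerate}
Note that
\begin{equation}\label{eq:roots}
\ord(\sigma_g-\sigma_{g'})\le\ord\frac{dP}{ds}(s)\le b\qquad(g\ne g').
\end{equation}
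Expand all the data in the basis $1,s,\dots,s^{e-1}$. Each condition becomes a system of equations over $k[[t]]$ or a constructible condition on a truncation. Hence the codes form a definable set, and this set maps onto $\cJ^b$.

\begin{lem}\label{lem:codes}
\begin{enumerate}
\item The following relations between two codes are definable: they give the same arc; they give $n$-equivalent arcs; the second gives the image under $f_\infty$ of the arc of the first. In the last case the atlases may be chosen arbitrarily.
\item Codes with the same group which are congruent modulo $t^m$, where $m>\max(2b,n+b)$, give $n$-equivalent arcs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two codes give the same arc if and only if there are an isomorphism $\phi\colon O_P\to O_{P'}$ and an arrow in $R(O_{P'})$ from $\phi(u)$ to $u'$ whose reduction conjugates one homomorphism into the other, the groups being identified by $\phi$. To give $\phi$ is to give a root of $P$ in $O_{P'}$, so this is a definable condition. For $n$-equivalence, require only that the target of the arrow be congruent to $u'$ modulo $t^{n+1}$. For $f_\infty$, let $V$ be the atlas of $\cY$. Use an embedding $\phi\colon O_{P'}\to O_P$ and a point of $(V\times_\cX U)(O_P)$ over $(v,\phi(u'))$ in the same way.

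(2) By Hensel's lemma and \eqref{eq:roots}, $P$ has a root in $O_{P'}$ congruent to $s$ modulo $t^{m-b}$. This gives an isomorphism $\phi\colon O_P\to O_{P'}$ which is the identity modulo $t^{m-b}$ in the standard bases. It is $G$-equivariant by \eqref{eq:roots}, since $m-b>b$. The two codes have the same $\bar r_g$, and $\phi(u)\equiv u'\bmod t^{n+1}$.
\end{proof}

Call a subset of a product of sets $\cJ^b$ and $O^M$ \emph{definable} if it is so in terms of codes. By Lemma \ref{lem:codes}(1), the image of a definable set of codes is definable, and the notion does not depend on the atlas.

\begin{prop}\label{prop:jets}
The set $\pi_n(\cJ^b)$ is naturally a constructible set. The image of a definable set in a product of sets $\pi_n(\cJ^b)$ and $(O/t^{N+1})^M$ is constructible.
\end{prop}

\begin{proof}
For large $m$, the codes modulo $t^m$ form a constructible set. By Lemma \ref{lem:codes}, $\pi_n(\cJ^b)$ is its quotient by a constructible equivalence relation. Apply Theorem \ref{thm:EI}. The image in the second assertion is the image of a truncated definable set under a constructible map.
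\end{proof}

A \emph{cylinder} is the preimage of a constructible subset of some $\pi_n(\cJ^b)$. Equivalently, it is a definable subset of some $\cJ^b$ which is a union of $n$-balls for some $n$. Cylinders are stable under finite unions, intersections and differences.

Cylinders are \emph{compact}: a covering of a cylinder by cylinders has a finite subcovering. Indeed, the codes are the $K$-points of a pro-constructible subset of $\Spec k[X_1,X_2,\dots]$. Every point of this scheme comes from a $K$-point, and its constructible topology is compact.

\subsection{Negligible sets}

\begin{lem}\label{lem:dim}
If $Z\subset U$ has rig-dimension at most $d'$, then the fibers of
\[
\pi_{n+1}(\cJ(Z)\cap\cJ^b)\to\pi_n(\cJ(Z)\cap\cJ^b)
\]
have dimension at most $d'$.
\end{lem}

\begin{proof}
Fix an arc $\gamma$, with field $L$ of degree $e$ and uniformizer $s$. Let $U\subset\hA^M$. An arc in $B_n(\gamma)\cap\cJ(Z)$ has a representative $(u',\rho)$ with
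\[
u'=u+t^{n+1}\sum_{i<e}w_is^i\in Z(O_L),\qquad w=(w_i)\in O^{Me},
\]
where $(u,\rho)$ is one of the finitely many representatives of $\gamma$. Its $(n+1)$-jet depends only on $w\bmod t$. So it suffices to bound the dimension of the set of these reductions.

The $e$ conjugates $g(u')$ are isomorphic in $\cX$. Their tuple therefore lies in the image $W\subset\hA^{Me}$ of the finite morphism $Z\times_\cX U\times_\cX\dots\times_\cX U\to U^e$, and $W$ has rig-dimension at most $d'$. This tuple is $\ell(w)$, where
\[
\ell(w)=\Bigl(g(u)+t^{n+1}\sum_{i<e}w_i\,g(s)^i\Bigr)_{g\in\Gal(L/F)}.
\]
The map $\ell$ is affine-linear over $O_L$, with nonzero determinant by Vandermonde. Hence it is an open immersion on rigid generic fibers, and $\ell^{-1}(W_{O_L})$ has rig-dimension at most $d'$. Killing its $t$-torsion, we get a flat formal scheme whose special fiber has dimension at most $d'$ and contains $w\bmod t$.
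\end{proof}

Take $Z=U$. For a cylinder $C$, the sequence $\dim\pi_n(C)-nd$ is then eventually nonincreasing, and we put
\[
\nm C=\lim_{n\to\infty}2^{\dim\pi_n(C)-nd}.
\]
For any $A\subset\cJ_\infty\cX$, let $\nm A$ be the infimum of $\sup_i\nm{C_i}$ over all countable coverings of $A$ by cylinders $C_i$. By compactness this agrees with the first definition on cylinders. We have $\nm{\bigcup A_i}=\sup\nm{A_i}$ for countable unions. We call $A$ \emph{negligible} if $\nm A=0$.

\begin{lem}\label{lem:negl}
\begin{enumerate}
\item If $Z$ is narrow, then $\cJ(Z)$ is negligible. Any family of cylinders covering its complement has a countable subfamily which covers everything outside a negligible set.
\item We have $\nm{f_\infty(A)}\le\nm A$ for every $A\subset\cJ_\infty\cY$.
\end{enumerate}
\end{lem}

\begin{proof}
A definable set $E\subset\cJ^b$ lies in the cylinder $E^{(n)}=\pi_n^{-1}\pi_n(E)$, whose norm is at most $2^{\dim\pi_n(E)-nd}$ by Lemma \ref{lem:dim}.

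For $E=\cJ(Z)\cap\cJ^b$, this bound tends to $0$, again by Lemma \ref{lem:dim}. So $\bigcap_nE^{(n)}$ is negligible. Each cylinder $\cJ^b\setminus E^{(n)}$ is covered by finitely many members of the family. This proves (1).

For (2) we may assume that $A$ is a cylinder. Take $E=f_\infty(A)$ and note that $\pi_n(E)$ is a constructible image of $\pi_n(A)$.
\end{proof}

\section{Charts}\label{sec:charts}

In this section we linearize small balls of twisted arcs.

\begin{defn}
A \emph{chart of index $\lambda$} is a cylinder $C$ together with a map $x\colon C\to O^d$ with definable graph, such that the following holds for some $n_0$. For each $\gamma\in C$ there is a submodule $\Lambda_\gamma\subset O^d$ of colength $\lambda$ such that, for all $n\ge n_0$, the ball $B_n(\gamma)$ lies in $C$ and
\begin{equation}\label{eq:ball}
x\colon B_n(\gamma)\to x(\gamma)+t^{n+1}\Lambda_\gamma\quad\text{is a bijection.}
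\end{equation}
\end{defn}

A subcylinder of a chart is a chart of the same index. A morphism $x\colon\cX\to\hA^d$ induces a map $\cJ_\infty\cX\to O^d$ with definable graph, which we also denote by $x$. Its Jacobian order $\fj_x$ is given by Definition \ref{def:shift}.

\begin{lem}\label{lem:newton}
Let $x\colon\cX\to\hA^d$ be a morphism and let $\gamma_0\notin\cJ(U_\sing)$ satisfy $\fj_x(\gamma_0)<\infty$. Then $\gamma_0$ lies in a cylinder $C$ on which $\fj_x$ and $\fs_\cX$ are constant and $x$ is a chart of index $\fj_x-\fs_\cX$.
\end{lem}

\begin{proof}
Let $I\subset k[[t]]\{z_1,\dots,z_M\}$ be the ideal of $U$, and lift $x$ to this ring. Let $(u_0,\rho_0)$ represent $\gamma_0$, and let $\fp$ be the prime ideal of series vanishing at $u_0$. Choose $y=(y_1,\dots,y_{M-d})$ in $I$ with independent differentials at $u_0$. They form part of a regular system of parameters at $\fp$, so they generate a prime of height $M-d$ in the local ring. Since $I$ also has height $M-d$ there, they generate $I$ at $\fp$. Hence there is $q$ with
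\[
qI\subset(y),\qquad q(u_0)\ne0 .
\]

Put $\Phi=(y,x)$, let $J$ be its Jacobian matrix, and let $\mathfrak m$ be the ideal of maximal minors of $\partial y/\partial z$. At a point $u$ of $U$ where $q$ and $\mathfrak m$ do not vanish, the tangent module is the kernel of $dy$. Completing a basis of this kernel to a basis of $\Ob^M$ makes $J(u)$ block triangular. This gives
\begin{equation}\label{eq:det}
\ord\det J(u)=\ord\mathfrak m(u)+\ord\det(dx|_{\ker dy}).
\end{equation}
In particular $q$, $\mathfrak m$ and $\det J$ have finite orders at $u_0$. Let $n_0$ bound these orders, and choose $b$ with $\gamma_0\in\cJ^b$. Let $C\subset\cJ^b$ consist of the arcs having a representative at which the three orders are the same as at $u_0$. It is definable and a union of $n_0$-balls, hence a cylinder. By \eqref{eq:det}, $\fj_x$ is constant on $C$.

Let $(u,\rho)$ be such a representative of $\gamma\in C$, with field $L$, and let $n\ge n_0$. Taylor's formula gives
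\[
\Phi(u+t^{n+1}w)=\Phi(u)+t^{n+1}J(u)\bigl(w+t^{n+1}J(u)^{-1}Q(w)\bigr),
\]
where $Q$ is a tuple of restricted power series over $O_L$. The entries of $t^{n+1}J(u)^{-1}$ are divisible by $t$. By the contraction principle, the expression in the large parentheses is a bijection of $O_L^M$ as a function of $w$. So $\Phi$ maps $u+t^{n+1}O_L^M$ bijectively onto $\Phi(u)+t^{n+1}J(u)O_L^M$.

Since $q$ does not vanish on $u+t^{n+1}O_L^M$, the points of this set with $y=0$ are exactly those on $U$. Thus we obtain a bijection
\[
x\colon\{u'\in U(O_L)\mid u'\equiv u\bmod t^{n+1}\}\longrightarrow x(u)+t^{n+1}dx(T_\gamma\cap O_L^M).
\]
The group $\Pi$ acts on the left by $u'\mapsto\rho(g)\cdot g(u')$, and on the right in the usual way. The bijection is equivariant because $x$ is defined on $\cX$. The fixed points on the right form $x(\gamma)+t^{n+1}\Lambda_\gamma$, where
\[
\Lambda_\gamma=dx(T_\gamma)\cap O^d=dx(T_\gamma^\Pi).
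\]
The fixed points on the left map onto $B_n(\gamma)$ by Lemma \ref{lem:pairs}, and $x$ factors through this surjection. This proves \eqref{eq:ball}. Taking determinants shows that $\Lambda_\gamma$ has colength $\lambda(\gamma)=\fj_x(\gamma)-\fs_\cX(\gamma)$.

It remains to make $\lambda(\gamma)$ constant. We have $t^{n_0}O^d\subset\Lambda_\gamma$ because $\fj_x\le n_0$. So the image of $C$ in $\pi_{n_0}(C)\times(O/t^{2n_0+1})^d$, which is constructible, has a fiber of dimension $dn_0-\lambda(\gamma)$ over $\pi_{n_0}(\gamma)$. Fiber dimension is a constructible function. Hence the subset of $C$ where $\lambda=\lambda(\gamma_0)$ is a cylinder, and we replace $C$ by it.
\end{proof}

\begin{lem}\label{lem:invariants}
Suppose that $\cX=[U/H]$ with $H$ finite. Outside a narrow subscheme, $\Omega_U$ is generated by differentials of $H$-invariant functions.
\end{lem}

\begin{proof}
Let $\fq_1,\dots,\fq_l$ be the generic points of the components of rig-dimension $d$, and put $S=\cO(U)^H\setminus\bigcup\fq_i$. The norm of an element outside $\bigcup\fq_i$ lies in $S$. So $Q=S^{-1}\cO(U)$ is the product of the local rings at the $\fq_i$. These are regular, as in the first paragraph of the last proof, and hence are fields. By Galois theory, $Q$ is finite \'etale over $Q^H=S^{-1}\cO(U)^H$. A derivation of $Q$ vanishing on $Q^H$ is therefore zero. Hence the quotient of $\Omega_U$ by the differentials of invariants vanishes at every $\fq_i$.
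\end{proof}

\begin{prop}\label{prop:charts}
Outside a negligible set, $\cJ_\infty\cY$ is a countable disjoint union of cylinders $D$ with the following property. There is a chart $(C,x)$ of $\cX$ with $f_\infty(D)\subset C$ such that $(D,x\circ f_\infty)$ is a chart of $\cY$. The function $\fs_\cX$ is constant on $C$, the functions $\fs_\cY$ and $\fj_f$ are constant on $D$, and the indices satisfy
\begin{equation}\label{eq:index}
\lambda_D-\lambda_C=\fj_f-\fs_\cY+\fs_\cX .
\end{equation}
\end{prop}

\begin{proof}
First suppose that $\cX=[U/H]$. Let $Z\subset U$ be the union of $U_\sing$ and the subscheme of Lemma \ref{lem:invariants}. Let $V$ be an atlas of $\cY$ on which $f$ lifts to $V\to U$. Let $Z'\subset V$ be the union of $V_\sing$, the support of $\Omega_{V/U}$ and the preimage of $Z$. Away from that support, the map of generic fibers is unramified and so has zero-dimensional fibers. Hence $Z'$ is narrow.

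Let $\eta\notin\cJ(Z')$ and $\gamma=f_\infty(\eta)$. We can choose $d$ invariant functions, that is, a morphism $x\colon\cX\to\hA^d$, with $\fj_x(\gamma)<\infty$. Then $\fj_{x\circ f}(\eta)=\fj_f(\eta)+\fj_x(\gamma)$ is finite too. Lemma \ref{lem:newton} gives a chart $C\ni\gamma$ for $x$ and a chart $D_0\ni\eta$ for $x\circ f$. Put $D=D_0\cap f_\infty^{-1}(C)$. On this cylinder $\fj_f=\fj_{x\circ f}-\fj_x$ is constant, and
\[
\lambda_D-\lambda_C=(\fj_{x\circ f}-\fs_\cY)-(\fj_x-\fs_\cX),
\]
which is \eqref{eq:index}. By Lemma \ref{lem:negl}(1), countably many such $D$ suffice. Passing to subcylinders makes them disjoint.

In general, let $U_m$ be the complement of the diagonals in the $m$-fold product $U\times_\cX\dots\times_\cX U$. The diagonals are open and closed, so $U_m$ is affine. The stack $\cX_m=[U_m/S_m]$ classifies an object of $\cX$ together with $m$ unordered distinct lifts to $U$. It is representable and \'etale over $\cX$.

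Let $\Sigma_m\subset|\cX|$ be the set of points having exactly $m$ geometric lifts to $U$. These sets form a finite constructible partition of $|\cX|$. Over $\Sigma_m$, the fibers of $\cX_m\to\cX$ are single points. So the pullback of $\cX_m$ along a twisted arc or jet centered in $\Sigma_m$ is isomorphic to the disk or its truncation. Hence twisted arcs of $\cX_m$ and of $\cX$ centered over $\Sigma_m$ are in definable bijection, and this bijection preserves balls and tangent modules. The same holds for $\cY\times_\cX\cX_m\to\cY$. Apply the first case to $\cY\times_\cX\cX_m\to\cX_m$ and keep the arcs centered over $\Sigma_m$.
\end{proof}

\section{Motivic integration for twisted arcs}\label{sec:integration}

In this section we define the measure and prove the change of variables formula.

Let $(C,x)$ be a chart of index $\lambda$. Let $n\ge n_0$ and $N\ge n+\lambda$, so that $t^{N+1}O^d\subset t^{n+1}\Lambda_\gamma$. The \emph{$N$-cell} of $\gamma\in C$ is
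\[
\{\gamma'\in B_n(\gamma)\mid x(\gamma')\equiv x(\gamma)\bmod t^{N+1}\}.
\]
By \eqref{eq:ball}, $x$ maps it bijectively onto $x(\gamma)+t^{N+1}O^d$. It lies between $B_N(\gamma)$ and $B_{N-\lambda}(\gamma)$, and it does not depend on $n$.

The set $C_N$ of $N$-cells is the image of $C$ in $\pi_n(C)\times(O/t^{N+1})^d$. It is constructible, and different choices of $n$ are related by constructible bijections. Its fibers over $\pi_n(C)$ are affine subspaces of dimension $d(N-n)-\lambda$. Lemma \ref{lem:affine} gives
\begin{equation}\label{eq:cells}
\{\pi_n(C)\}\LL^{-nd}=\{C_N\}\LL^{\lambda-Nd}.
\end{equation}
In particular, the left side is independent of $n\ge n_0$.

\begin{lem}
For every cylinder $C$, the limit $\mu_\cX(C)=\lim_n\{\pi_n(C)\}\LL^{-nd}$ exists. It is additive in $C$, and $\nm{\mu_\cX(C)}=\nm C$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. By Proposition \ref{prop:charts} for the identity and by compactness, $C$ is a disjoint union of finitely many charts and a cylinder of norm at most $\epsilon$. So the sequence is Cauchy by \eqref{eq:cells}. Additivity is clear, and the last assertion follows from \eqref{eq:norm}.
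\end{proof}

A set $A$ is \emph{measurable} if there are cylinders $C^i$ with $\nm{A\triangle C^i}\to0$. We then put $\mu_\cX(A)=\lim\mu_\cX(C^i)$. Again $\nm{\mu_\cX(A)}=\nm A$.

The measure is countably additive. Indeed, let $A=\bigsqcup A_i$ with all sets measurable. Approximate $A$ and each $A_i$ by cylinders, and cover the errors by cylinders of norm at most $\epsilon$. Compactness of the cylinder approximating $A$ shows that $\nm{A\setminus\bigcup_{i\le m}A_i}\le\epsilon$ for large $m$.

A function $h\colon A\to\frac1r\ZZ\cup\{\infty\}$ is \emph{measurable} if $A$ is a countable disjoint union of measurable sets $A_i$ on which $h$ is constant, with $h=\infty$ only on negligible ones. We put
\[
\int_A\LL^h\,d\mu_\cX=\sum_i\mu_\cX(A_i)\LL^{h(A_i)},
\]
omitting negligible $A_i$. The value is $\infty$ if the series diverges. Common refinement shows that neither the convergence nor the sum depends on the partition. Values of $h$ on a negligible set play no role.

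\begin{lem}\label{lem:local}
Let $D$ and $C$ be as in Proposition \ref{prop:charts}, and put $\phi=f_\infty|_D$.
\begin{enumerate}
\item Preimages under $\phi$ of measurable (resp.\ negligible) subsets of $C$ are measurable (resp.\ negligible).
\item If $A\subset D$ is measurable and $\phi|_A$ is injective, then $\phi(A)$ is measurable and
\[
\mu_\cX(\phi(A))\LL^{-\lambda_C}=\mu_\cY(A)\LL^{-\lambda_D}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $N_0$ and let $N\ge N_0$. The map $\phi$ sends the $N$-cell of $\eta$ into the $N$-cell of $\phi(\eta)$. It does so bijectively, because both cells are identified with $x(\phi(\eta))+t^{N+1}O^d$. We get constructible maps $\phi_N\colon D_N\to C_N$. A subcylinder is a union of $N$-cells for large $N$, so images and preimages of subcylinders are cylinders. If $A$ is a cylinder, then $\phi_N$ is a bijection from $A_N$ to $\phi(A)_N$, and (2) follows from \eqref{eq:cells}.

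Two distinct $N$-cells with the same image lie in different $N_0$-cells, since $\phi$ is injective on each of the latter. So the fibers of $\phi_N$ have dimension at most $\dim D_{N_0}$. By \eqref{eq:cells} there is $c\ge1$ with
\[
\nm{\phi^{-1}(E)}\le c\nm E
\]
for all cylinders $E\subset C$, and therefore for all subsets $E\subset C$. This proves (1).

Now let $A$ be as in (2). Choose a cylinder $D'\subset D$ with $\nm{A\triangle D'}\le\epsilon$. Let $D''$ consist of the points of $D'$ which are alone in their fiber of $\phi|_{D'}$. This is a cylinder, as the condition can be read from $\phi_N|_{D'_N}$ for large $N$. A fiber of $\phi|_{D'}$ with two points contains a point outside $A$. Hence
\[
D'\setminus D''\subset\phi^{-1}\phi(D'\setminus A).
\]
By Lemma \ref{lem:negl}(2), we get $\nm{A\triangle D''}\le c\epsilon$ and then $\nm{\phi(A)\triangle\phi(D'')}\le c\epsilon$. The map $\phi$ is injective on $D''$, so (2) holds for $D''$. Let $\epsilon\to0$.
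\end{proof}

\begin{thm}\label{thm:main}
Under Assumption \ref{assu}, let $A\subset\cJ_\infty\cY$ be a countable union of measurable sets. Suppose that $f_\infty|_A$ is injective outside a negligible set. For a measurable function $h$ on $f_\infty(A)$, both integrands below are measurable and
\[
\int_{f_\infty(A)}\LL^{h+\fs_\cX}\,d\mu_\cX=\int_A\LL^{h\circ f_\infty-\fj_f+\fs_\cY}\,d\mu_\cY .
\]
\end{thm}

The condition that $A$ be a countable union of measurable sets is no restriction, since otherwise the right side is not defined.

\begin{proof}
By Lemma \ref{lem:negl}(2), we may remove negligible sets from $A$. So we may assume that $f_\infty|_A$ is injective and that $A$ is covered by the cylinders $D$ of Proposition \ref{prop:charts}. By Lemma \ref{lem:local}(1), we may also assume that $A=\bigsqcup A_i$, where each $A_i$ is measurable, lies in one $D$, and has $h\circ f_\infty$ constant and finite on it. The sets $f_\infty(A_i)$ partition $f_\infty(A)$. By Lemma \ref{lem:local}(2) and \eqref{eq:index}, they are measurable and
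\[
\mu_\cX(f_\infty(A_i))\LL^{\fs_\cX}=\mu_\cY(A_i)\LL^{\fs_\cY-\fj_f}.
\]
The two integrals are therefore given by the same series.
\end{proof}

\section{Comparison with untwisting stacks}\label{sec:compare}

In this section we check that Theorem \ref{thm:main} is a statement about the same integrals as in \cite{Y}. This requires only unwinding the definitions given there, which we recall.

The parameter stack $\Gamma$ of \cite[\S\S5--6]{Y} has the twisted disks as its isomorphism classes of $K$-points. It is a disjoint union of pieces of finite type, with finitely many pieces for each Galois group and system of ramification jumps. So finitely many pieces account for the disks with bounded discriminant, and conversely. It carries a family $\cE$ of disks, which \'etale locally has the form $[\Spf S[[s]]/G]$ with $t\in s^{\sharp G}S[[s]]^\times$.

The untwisting stack $\cU$ is the stack of representable morphisms $\cE\to\cX$ over $\Df\times\Gamma$, with its $t$-torsion killed. Twisted arcs and jets are defined in \cite[\S7]{Y} as the ordinary arcs and jets of $\cU$ relative to $\Gamma$. The measure is the ordinary one on these arcs \cite[\S\S10--11]{Y}.

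\begin{prop}\label{prop:compare}
The cylinders, the measure with values in $\hM'$, the measurable sets and functions, and the functions $\fj_f$ and $\fs_\cX$ defined above agree with those of \cite{Y}, the last two outside a negligible set.
\end{prop}

\begin{proof}
\emph{Arcs and jets.} The $K$-valued arcs of $\cU$ are our twisted arcs. An arc is described by countably many elements of a field. By the choice of $K$, subsets of the point set used in \cite{Y} therefore correspond to $\Aut(K/k)$-stable subsets of $\cJ_\infty\cX$, compatibly with images under $f_\infty$.

A $K$-valued $n$-jet of $\cU$ is a disk with a morphism from its truncation modulo $t^{n+1}$ to $\cX$. So $\pi_n(\cJ^b)$ maps bijectively onto the set of liftable $n$-jets with the same bound $b$, viewed in the coarse space of the jet stack. Call this map $\theta$. We claim that it is constructible.

Over the finitely many relevant pieces of $\Gamma$, choose an affine atlas $W$ of $\cU$ over which $\cE$ has the above form. After refining $W$, the universal morphism from $W\times_{\Spf S[[t]]}\Spf S[[s]]$ to $\cX$ lifts to $U$. This is possible because the source has the same reduced special fiber as $W$ and $U\to\cX$ is \'etale. The characteristic polynomial of $s$, the action of $G$, the lift and its cocycle form a code whose entries are functions on $W$.

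The graph of $\theta$ is thus the image of the affine scheme of arcs of $W$, so it is closed in the constructible topology. Its complement is closed too, being the projection of $\{(p,z,z')\mid z=\theta(p),\ z'\ne z\}$. This proves the claim. Hence the two theories have the same cylinders $C$ and the same classes $\{\pi_n(C)\}$.

\emph{Jacobian orders and shifts.} In \cite[\S8]{Y}, $\fj_f$ is the normalized colength of the map between the torsion-free pullbacks of top differential forms. Dualizing gives Definition \ref{def:shift}.

The shift \cite[Def.~11.6]{Y} is $\fj_{\mathrm{pr}}-\fj_{\mathrm{ev}}$, where $\mathrm{pr}$ and $\mathrm{ev}$ are the projection and the evaluation from $\cU\times_{\Df\times\Gamma}\cE$ to $\cU$ and $\cX$. As $\Omega_{O_L/O}$ is torsion, $\fj_{\mathrm{pr}}=0$. The tangent module of $\cU$ along $\gamma=(u,\rho)$ consists of the lifts of $\gamma$ to $O[\varepsilon]/(\varepsilon^2)$. Killing torsion in $\cU$ does not affect these lifts, since that ring has no $t$-torsion. They are the equivariant first-order deformations of $u$, which form $T_\gamma^\Pi$. The differential of $\mathrm{ev}$ is the natural map $T_\gamma^\Pi\otimes\Ob\to T_\gamma$. So $-\fj_{\mathrm{ev}}$ is our $\fs_\cX$.

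\emph{Measures.} In \cite[\S10]{Y}, the measure of a cylinder $C$ is the limit of the measures of the subcylinders $C^{(e)}$ on which the Jacobian ideal of $\cU$ has order at most $e$. The measure of $C^{(e)}$ is $\{\pi_n(C^{(e)})\}\LL^{-nd}$ for large $n$, as it is here. An arc of $C$ lying in no $C^{(e)}$ has $T_\gamma^\Pi$ of rank greater than $d$, so it belongs to the negligible set $\cJ(U_\sing)$. By countable additivity, the two measures agree on $C$. Since $\nm{\mu_\cX(C)}=\nm C$, the definitions of measurable sets, measurable functions and integrals also coincide.
\end{proof}

\section{DM stacks over \texorpdfstring{$k$}{k}}\label{sec:field}

In this section we apply the preceding results to $\cX\times\Df$, where $\cX$ is a DM stack of finite type over $k$.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
There is a dense open substack $\cX^\circ\subset\cX$ such that $\cY^\circ=f^{-1}(\cX^\circ)$ is dense and maps isomorphically onto it. So Assumption \ref{assu} holds. By Lemma \ref{lem:negl}(1), the arcs with generic point outside $\cX^\circ$ or $\cY^\circ$ are negligible. By Theorem \ref{thm:main}, it suffices to show that $f_\infty$ is bijective on the remaining arcs.

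Since the diagonal of $\cX$ is finite, $\cX(O_L)\to\cX(L)$ is fully faithful. By Galois descent, $\cJ_\infty\cX$ is thus the set of isomorphism classes of those objects of $\cX(F)$ which extend over $O_L$ for some finite Galois $L/F$. The same holds for $\cY$. It remains to show that $\eta\in\cY^\circ(F)$ extends in this sense if $f(\eta)$ does.

Let $\Spec O_L\to\cX$ extend $f(\eta)$. The stack $\cY\times_\cX\Spec O_L$ is proper over $O_L$ with generic fiber $\Spec L$, so the closure of the generic fiber meets the special fiber. An atlas of this closure is flat and of finite type over $O_L$ with \'etale generic fiber, hence quasi-finite. As $O_L$ is henselian, the local ring of the atlas at a point of the special fiber is finite over $O_L$. It therefore has an $O_{L'}$-point for some finite separable $L'/L$. This point extends $\eta$.
\end{proof}

Let $(\cX,A)$ be a log pair, so that $\cX$ is normal and generically smooth, and $\omega_\cX^{[m]}(mA)$ is invertible for some $m>0$. Let $\omega$ be a local generator of this sheaf and let $w_1,\dots,w_d$ be a basis of $T_\gamma$. The function and the invariant of \cite[\S\S12--13]{Y} are
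\[
\ff_{(\cX,A)}(\gamma)=-\tfrac1m\ord\omega\bigl((w_1\wedge\dots\wedge w_d)^{\otimes m}\bigr),\qquad
\Mst(\cX,A)=\int_{\cJ_\infty\cX}\LL^{\ff_{(\cX,A)}+\fs_\cX}\,d\mu_\cX .
\]
On the components of a fine enough atlas, we can write $\omega=(g/g')(dx_1\wedge\dots\wedge dx_d)^{\otimes m}$ with regular functions $g,g',x_i$. By \eqref{eq:det}, $\ff_{(\cX,A)}$ is then constant on a cylinder around each arc outside $\cJ(Z)$, for some narrow $Z$. It is measurable by Lemma \ref{lem:negl}(1).

\begin{cor}\label{cor:stringy}
If a proper birational morphism $f$ is crepant from $(\cY,B)$ to $(\cX,A)$, then $\Mst(\cY,B)=\Mst(\cX,A)$.
\end{cor}

\begin{proof}
Crepancy means that, for suitable $m$, the form $f^*\omega$ generates $\omega_\cY^{[m]}(mB)$. Evaluating it on a basis of the tangent module gives $\ff_{(\cY,B)}=\ff_{(\cX,A)}\circ f_\infty-\fj_f$. Apply Theorem \ref{thm:intro}.
\end{proof}

Finally, let $G\subset\mathrm{GL}_d(k)$ be a finite group. The set $\Delta_G=\cJ_\infty[\Spec k/G]$ consists of the continuous homomorphisms $\rho\colon\Pi\to G$ up to conjugacy, that is, of the $G$-torsors over $F$. Its parts with bounded discriminant are constructible sets by Proposition \ref{prop:jets}. By Proposition \ref{prop:compare} with $d=0$, this is the constructible structure used in \cite[\S14]{Y}. Put
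\[
\Xi_\rho=\{u\in\Ob^d\mid\rho(g)g(u)=u\text{ for all }g\in\Pi\},
\]
and let $v(\rho)$ be the order of the determinant of an $O$-basis of $\Xi_\rho$. The condition $v\le c$ says that some $d$ elements of $\Xi_\rho$ have determinant of order at most $c$, so it is definable. Hence $\Delta_G$ is a countable disjoint union of constructible sets $S_i$ on which $v$ is constant. By definition, $\int_{\Delta_G}\LL^{d-v}=\sum_i\{S_i\}\LL^{d-v(S_i)}$.

\begin{cor}\label{cor:McKay}
Let $X=\AA^d_k/G$, and let $A$ be the boundary for which $\AA^d_k\to(X,A)$ is crepant; it is zero if $G$ has no pseudo-reflection. Then
\[
\Mst(X,A)=\int_{\Delta_G}\LL^{d-v}\quad\text{in }\hM'\cup\{\infty\}.
\]
\end{cor}

\begin{proof}
Put $\cX=[\AA^d_k/G]$. Its twisted arcs are the pairs $(u,\rho)$ with $u\in\Xi_\rho$, modulo $G$. We have $T_\gamma^\Pi=\Xi_\rho$, so $\fs_\cX=-v$. Since $\ff_{(\cX,0)}=0$, Corollary \ref{cor:stringy} gives $\Mst(X,A)=\int\LL^{-v}\,d\mu_\cX$. It thus suffices to show that the preimage in $\cJ_n\cX$ of a constructible set $S\subset\Delta_G$ has class $\{S\}\LL^{d(n+1)}$.

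The fiber over $\rho$ is the quotient of the vector space $\Xi_\rho/t^{n+1}\Xi_\rho\cong K^{d(n+1)}$ by the centralizer of $\rho$. To use the defining relation of $\hM'$, we must realize these quotients as the fibers of a morphism. By Noetherian induction, we may assume that $S$ is an integral variety and shrink it freely.

Let $\rho$ be a generic point of $S$, and let $\kappa\subset K$ be the perfect closure of $k(S)$. Choose a sufficiently long truncated code of $\rho$ that is algebraic over $\kappa$. By Hensel's lemma and Lemma \ref{lem:codes}(2), the torsor and its automorphisms are defined over $\kappa'((t))$ for a finite Galois extension $\kappa'/\kappa$. We obtain a $\kappa'$-variety $Q$, which is a finite quotient of $\AA^{d(n+1)}$, and a constructible bijection over $\kappa'$ from $Q(K)$ to the fiber.

The $\Gal(\kappa'/\kappa)$-conjugates of the torsor define the same point of $S$, so they are isomorphic to it. After enlarging $\kappa'$, the isomorphisms are defined over $\kappa'$, again by Hensel's lemma. They identify the conjugates of $Q$ with $Q$, compatibly with the bijections to the fiber. These identifications satisfy the cocycle condition because they do so on points. Hence $Q$ and the bijection descend to $\kappa$.

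Spreading out, and shrinking $S$, we get a finite universal homeomorphism $S'\to S$ and a morphism $\mathcal Q\to S'$ whose geometric fibers are finite quotients of $\AA^{d(n+1)}$. Moreover $\mathcal Q$ is in constructible bijection with the preimage of $S$. So this preimage has class $\{S\}\LL^{d(n+1)}$ in $\hM'$.
\end{proof}

\end{document}
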